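\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{corintro}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eps}{\varepsilon}

\title{Reducing the conjugacy problem to peripheral components
without Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dahmani and Touikan's reduction of the conjugacy
problem for outer automorphisms of a torsion-free hyperbolic group to its
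polynomial growth sub-mapping tori. One compactness argument about linear
inequalities replaces Dehn fillings and equations in groups. Residual
finiteness, congruences and coherence are no longer needed. We do have to
strengthen one hypothesis, the mixed Whitehead problem, and an example shows
that the original argument has a gap at the same point.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsubsection*{Context and problem}

Let $F$ be a torsion-free hyperbolic group. It is not known whether conjugacy
can be decided in $\Out(F)$, even when $F$ is free (see \cite{AGHW} for a
recent account). Two automorphisms are conjugate in $\Out(F)$ exactly when
there is a fibre and orientation preserving isomorphism between their mapping
tori. Sela \cite{Se} and Dahmani \cite{D16} used this criterion for
hyperbolic mapping tori.

In general, a mapping torus is hyperbolic relative to its maximal polynomial
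growth sub-mapping tori \cite{Gh,DL,DK}. Dahmani and Touikan \cite{DT} reduce
the conjugacy problem to questions internal to these subgroups. Their
argument uses two sequences of Dehn fillings, building on
\cite{D17,DG18,DT19}, the isomorphism problem for hyperbolic groups with
torsion \cite{DG11}, and Touikan's algorithm for detecting splittings
\cite{T}. Our aim is a proof that uses none of these.

\subsubsection*{Main result}

We call the projection $\chi$ of a mapping torus
$F\rtimes_\alpha\langle t\rangle$ onto $\Z$ its \emph{height}. An isomorphism
of mapping tori is thus fibre and orientation preserving when it preserves
heights. The sub-mapping torus of $A\le F$ is $\langle A,t^ka\rangle$, where
$a\in F$, the element $t^ka$ normalises $A$, and $k>0$ is least possible. It
is a mapping torus with its own height $\chi/k$. We write $x^g=g^{-1}xg$.

The \emph{mixed Whitehead problem with residues} in a mapping torus $P$ takes
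as input tuples $U_1,\dots,U_k$ and $V_1,\dots,V_k$ of elements of $P$, and
integers $m\ge1$ and $r_1,\dots,r_k$. It asks whether there are a
height-preserving automorphism $\theta$ of $P$ and elements $p_j\in P$ with
\[
 \theta(U_j)^{p_j}=V_j\quad\text{and}\quad \chi(p_j)\equiv r_j \pmod m
 \qquad(1\le j\le k).
\]
The case $m=1$ is the fibre and orientation preserving mixed Whitehead
problem of \cite{DT}.

\begin{mainthm}\label{thm;A}
Let $F$ be a torsion-free hyperbolic group and $\mathcal{OA}$ a class of
outer automorphisms of $F$. Write $\calP$ for the class of their maximal
polynomial growth sub-mapping tori. Write $\calP'$ for the subgroups of
members of $\calP$ that occur as edge groups in the JSJ decompositions of
their mapping tori. Suppose that:
\begin{enumerate}[\rm(1)]
\item $\calP$ has a recursively enumerable set of finite presentations;
\item one can decide whether two members of $\calP$ are isomorphic by a fibre
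and orientation preserving isomorphism;
\item given generators of a subgroup of $P\in\calP$ that is in $\calP'$ or is
equal to $P$, one can decide whether it is $P$;
\item the mixed Whitehead problem with residues is solvable in $\calP$, for
tuples that generate subgroups in $\calP'$.
\end{enumerate}
Then conjugacy in $\Out(F)$ is decidable among elements of $\mathcal{OA}$.
\end{mainthm}

Theorem \ref{thm;main} extends this to fibres that are not hyperbolic. These
two statements correspond to Theorems A and 2.1 of \cite{DT}, and they differ
from them in both directions.

On one hand, several assumptions of \cite{DT} are gone: residual finiteness,
congruences separating torsion, hereditary algorithmic tractability, finite
generation of small subgroups, and the conjugacy problem in $\calP$. The
first is a real restriction, according to the recent preprint \cite{OAI}.

On the other hand, \emph{\cite{DT} assumes {\rm(4)} only for $m=1$. We do not
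prove the theorem in general under that weaker assumption, and we do not know
whether it holds.} The proof in \cite{DT} does not establish it either. That
proof keeps one solution of each Whitehead problem, and then tries to correct
the resulting isomorphism by Dehn twists. Example \ref{eg;gap} shows that the
outcome depends on which solution was kept. The residues supply the missing
information.

\subsubsection*{Applications}

Let $U_1,\dots,U_k$ generate the edge groups incident to a peripheral vertex
group $P$ of a JSJ decomposition. Its \emph{twist lattice} is the subgroup of
$\Z^k$ formed by the vectors $(\chi(p_j))_j$ such that
$\theta(U_j)^{p_j}=U_j$ for all $j$, for some height-preserving automorphism
$\theta$ of $P$.

\begin{corintro}\label{cor;B}
In Theorems \ref{thm;A} and \ref{thm;main}, the case $m=1$ of {\rm(4)} is
enough in each of the following situations:
\begin{enumerate}[\rm(a)]
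\item generators of the twist lattices can be computed;
\item every group in $\calP$ is the direct product of its fibre with $\Z$;
\item the graphs underlying the JSJ decompositions are trees.
\end{enumerate}
\end{corintro}

The last step of \cite{DT} takes for granted that the twist lattices come
from Dehn twists and inner automorphisms, and that these twists are known.
Whenever that is so, (a) applies and gives the theorem under the hypotheses
of \cite{DT}. Case (b) covers the two corollaries of \cite{DT} on
automorphisms that are pointwise inner on their polynomial part. We have not
checked (4) for the unipotent linear class of \cite{DT23}.

\subsubsection*{On the proof}

As in \cite{Se,D16,DT}, we compare JSJ decompositions one vertex at a time.
The difficulty lies at the rigid vertices: one has to recognise rigidity, and
then to list the isomorphisms between two rigid groups.

The Bestvina--Paulin argument \cite{Pau,Be} shows that these isomorphisms
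have bounded displacement, but it gives no bound. We observe that the
properties of the limiting $\R$-tree are linear inequalities on a distance
function, which ranges over a compact set. If there is no such tree, then
finitely many of the inequalities are already inconsistent, and a search
finds them. The inconsistency certifies rigidity, so the JSJ decomposition
can be found by enumeration. It also bounds the displacement, so the
isomorphisms can be listed. Since we list the isomorphisms themselves, rather
than their images in quotients, their effect on the fibre can be read off.

Compactness of spaces of length functions goes back to Culler and Morgan
\cite{CM}, and a similar argument shows that the fixed point property for
$\R$-trees is open among marked groups \cite{St}. The exclusion of surface
vertices and the final passage to linear algebra are ideas from \cite{D16}.
Kharlampovich and Miasnikov \cite[\S\S19--20]{KM} recently gave a reduction
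to peripheral subgroups for one-relator groups, which need not be residually
finite. They too record conjugators by cosets of integer lattices. We have
not compared their treatment of rigid groups with ours, and we claim no
priority over it.

\section{Preliminaries}

All groups are torsion-free. A geodesic space is \emph{$\delta$-hyperbolic}
if it satisfies the four-point inequality with error $2\delta$. An isometry
$k$ of such a space that is not loxodromic satisfies
\begin{equation}\label{eq;lox}
 d(x,k^2x)\le d(x,kx)+2\delta
\end{equation}
at every point $x$. If $k$ is loxodromic, then at any given point the large
powers of $k$ violate this inequality \cite[Ch.~9]{CDP}. Actions on
simplicial trees have no inversions.

\subsection{Relatively hyperbolic pairs}\label{sec;pairs}

A \emph{pair} $(W,\calE)$ is a group with a finite generating set $S$ and a
finite indexed family of non-trivial \emph{peripheral} subgroups, each
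generated by a subset of $S$. Its \emph{cusped graph} $X$ is the Cayley graph
with a combinatorial horoball attached along each coset of each peripheral
subgroup. The pair is relatively hyperbolic when $X$ is hyperbolic \cite{GM}.
The graph $X$ is locally finite, $W$ acts freely on its vertices, and its
balls can be computed from the word problem in $W$. We write $o$ for the
identity vertex.

Suppose that the pair is relatively hyperbolic. A subgroup is
\emph{parabolic} if it is conjugate into a peripheral subgroup, and
\emph{elementary} if it is parabolic or cyclic. We use the following standard
facts \cite{Os,Hr}. The family $\calE$ is malnormal, and $W$ is finitely
presented relative to it. Each non-trivial element lies in a unique maximal
elementary subgroup, which is malnormal. A non-trivial subgroup is parabolic
if and only if it has no loxodromic element. Hence a subgroup is
non-elementary if and only if it is non-abelian and has a loxodromic element.

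We say that the pair is \emph{given} if we have a solution to the word
problem and a hyperbolicity constant for $X$. By \eqref{eq;lox} we can then
enumerate the loxodromic elements, and so also the $g,h$ for which
$\langle g,h\rangle$ is non-elementary. We can also decide whether a finitely
generated non-trivial subgroup is parabolic, and find the peripheral subgroup
and the conjugator if it is: search at the same time for these and for a
loxodromic element.

The next lemma is a version of Papasoglu's test \cite{Pap}.

\begin{lem}\label{lem;delta}
There is a procedure that takes a finite relative presentation of a pair and
a solution to its word problem, and halts if and only if the pair is
relatively hyperbolic. It then returns a hyperbolicity constant for $X$.
\end{lem}

\begin{proof}
Horoballs are uniformly hyperbolic, and become simply connected when their
loops of length at most $5$ are filled \cite[\S3]{GM}. So $\pi_1X$ is
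normally generated by loops of length less than a known $r$. Let
$\delta\ge r$ and $\sigma=10^8\delta$. By the Cartan--Hadamard theorem
\cite[Theorem A.1]{Cou}, if all balls of radius $\sigma$ are
$\delta$-hyperbolic, then $X$ is $300\delta$-hyperbolic. Once $\delta$
exceeds the constant for horoballs, this condition holds for balls centred at
depth more than $3\sigma$. The other balls lie, up to translation, in a
computable finite subgraph, where the condition can be tested. We try larger
and larger $\delta$.
\end{proof}

A relatively hyperbolic pair is \emph{rigid} if it has a fixed point in every
simplicial tree on which it acts with elementary edge stabilisers and
elliptic peripheral subgroups. From Rips theory we need one statement.

\begin{thm}[{\cite[Corollary 9.10]{GL}}]\label{thm;rips}
A rigid pair has a fixed point in every $\R$-tree on which it acts with
elementary arc stabilisers and elliptic peripheral subgroups.
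\end{thm}

\subsection{Isomorphisms of bipartite graphs of groups}\label{sec;gog}

Let $G$ act on a tree with finite quotient $\Gamma$, preserving a bipartition
of the vertices into white and black. Lift a maximal subtree of $\Gamma$, and
let $G_v$ be the stabiliser of the lift of $v$. An edge $e$ from a white
vertex $w$ to a black vertex $b$ provides an edge group $E_e\le G_w$ and a
stable letter $t_e$ with $E_e^{t_e}\le G_b$. On the maximal subtree $t_e=1$.

Let $G'$ be a second such group. An isomorphism $\Phi:G\to G'$ that induces a
colour-preserving isomorphism of the trees has the form
\begin{equation}\label{eq;Phi}
 \Phi(x)=a_v\phi_v(x)a_v^{-1}\quad(x\in G_v),\qquad
 \Phi(t_e)=a_w\,g_e\,t_{e'}\,p_e^{-1}a_b^{-1}.
\end{equation}
Here $v\mapsto v'$, $e\mapsto e'$ is a graph isomorphism, the
$\phi_v:G_v\to G_{v'}$ are isomorphisms, $a_v\in G'$, $g_e\in G_{w'}$,
$p_e\in G_{b'}$, and
\begin{equation}\label{eq;bass}
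 \phi_w(E_e)^{g_e}=E_{e'},\qquad
 \phi_b(x^{t_e})^{p_e}=\phi_w(x)^{g_et_{e'}}\quad(x\in E_e).
\end{equation}
Conversely, given $\phi_v,g_e,p_e$ satisfying \eqref{eq;bass}, one can solve
for the $a_v$ along the maximal subtree so that \eqref{eq;Phi} defines an
isomorphism \cite{Ba}. For a fixed $\Phi$, we may compose $\phi_w$ with any
inner automorphism, by adjusting $a_w$ and the $g_e$. We may then move $g_e$
within $g_eE_{e'}$, by adjusting $p_e$.

\section{The main result}

\subsection{General statement}

\begin{thm}\label{thm;main}
Let $F\neq1$ be a finitely generated torsion-free group with solvable word
problem. Let $\mathcal T$ be a class of finitely presented mapping tori of
$F$, each hyperbolic relative to a finite family of sub-mapping tori. Write
$\calP$ for the class of these peripheral groups, and $\calP'$ for their
subgroups that occur as JSJ edge groups. Suppose that {\rm(2)}, {\rm(3)} and
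{\rm(4)} of Theorem \ref{thm;A} hold. Then one can decide whether two members
of $\mathcal T$ are isomorphic by a fibre and orientation preserving
isomorphism that respects the peripheral structures.
\end{thm}

A member of $\mathcal T$ is specified by its automorphism, a finite
presentation, and generators of its peripheral subgroups. The theorem solves
the conjugacy problem as soon as the peripheral structures are invariant
under fibre and orientation preserving isomorphisms, which is implicit in
\cite{DT}. The word problem in $F$ is solvable whenever it is solvable in
$\calP$ \cite{Os}, so this assumption is no stronger than those of \cite{DT}.

Fix $G,G'\in\mathcal T$, and write $\chi$ for both heights. Their word
problems reduce to that of $F$. We use the following algorithm of Dahmani and
Guirardel \cite[Theorem 2]{DG13}. It takes a finite presentation, a solution
to the word problem, and finitely many finitely generated subgroups. It halts
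if and only if the group is hyperbolic relative to these subgroups, and then
returns finite presentations for them.

We therefore have finite presentations of the peripheral groups. We can
recognise whether $G$ or $G'$ is itself peripheral (\S\ref{sec;pairs}), and
in that case (2) settles the question. So we assume that $G$ and $G'$ are
non-elementary.

\subsection{On white vertices: linear inequalities for lists}

Let $(W,\calE)$ be a relatively hyperbolic pair and $K$ a positive integer.
An isometric action of $W$ on a $\delta$-hyperbolic space is
\emph{$K$-tame} if no parabolic element acts loxodromically and, whenever
$\langle g,h\rangle$ is non-elementary, all points $y,z$ satisfy
\begin{equation}\label{eq;tame}
 d(y,z)\le K(\rho+\delta),\quad\text{where }\
 \rho=\max\{d(y,gy),d(y,hy),d(z,gz),d(z,hz)\}.
\end{equation}

We recall the usual estimate on commutators \cite{Pau}. There is a universal
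integer $c\geq1$ with the following property. If two isometries move both
ends of a geodesic segment by at most $r$, then their commutator moves by at
most $c\delta$ each point of the segment that is further than $c(r+\delta)$
from the ends. Indeed, away from the ends, each isometry agrees up to
$O(\delta)$ with a translation of length at most $r$ along the segment.

\begin{lem}\label{lem;tame}
The action of a given pair on its cusped graph is $K$-tame for a computable
$K$. An action on a simplicial tree with elementary edge stabilisers and
elliptic peripheral subgroups is $4c$-tame, with $\delta=0$.
\end{lem}

\begin{proof}
For the cusped graph, let $N\ge2$ bound the number of elements that move $o$
by at most $3c\delta+2$. For a tree, let $N=2$. Put $K=2cN$, and suppose that
\eqref{eq;tame} fails. Then the commutators
\[
 k_i=g^{-i}h^{-1}g^ih\qquad(0\le i\le N)
\]
move every point of some open subsegment of $[y,z]$ by at most $c\delta$.
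They are distinct, since otherwise $h$ would commute with a non-trivial power
of $g$, and $\langle g,h\rangle$ would be elementary.

The $k_i$ all lie in one maximal elementary subgroup $M$. In a tree this is
because they fix an edge. In the cusped graph, the choice of $N$ forces the
subsegment to be further than $c\delta+1$ from $Wo$, so they preserve the
horoball that contains it.

Now $k_2=k_1^gk_1$, so $M$ contains both $k_1\ne1$ and $k_1^g$.
Malnormality gives $g\in M$. Then $g^h=gk_1\in M$, and so $h\in M$. This is a
contradiction.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{prop;test}
There is a procedure whose input is a given relatively hyperbolic pair
$(W,\calE)$ and an integer $K\geq1$, with the following properties.
\begin{enumerate}[\rm(a)]
\item If the pair is rigid, the procedure halts and returns an integer $n$.
\item If it returns $n$, then every $K$-tame action of $W$ on a
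$\delta$-hyperbolic space satisfies
$\inf_x\max_{s\in S}d(x,sx)\le n\delta$.
\end{enumerate}
In particular, for $K=4c$ it halts if and only if the pair is rigid.
\end{prop}

\begin{proof}
Let $Y$ be the Cayley graph of $(W,S)$, with path metric $d_Y$. Introduce a
real unknown $D(y,z)\in[0,d_Y(y,z)]$ for any two rational points $y,z$ of
$Y$. For a parameter $\eps\ge0$, consider the following conditions, where
$x,y,z,u$ range over the rational points.
\begin{enumerate}[(i)]
\item $D$ is a $W$-invariant pseudometric.
\item $D(x,y)+D(z,u)\le\max\{D(x,z)+D(y,u),\,D(x,u)+D(y,z)\}+\eps$.
\item $\max_{s\in S}D(y,sy)\ge 1/2$.
\item $D(1,p^2)\le D(1,p)+\eps$ for every $p$ in a peripheral subgroup.
\item $D(y,z)\le K(\rho+\eps)$ whenever $\langle g,h\rangle$ is
non-elementary, with $\rho$ computed from $D$ as in \eqref{eq;tame}.
\end{enumerate}
By \S\ref{sec;pairs}, these form a recursively enumerable list. Each item of
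the list is a finite disjunction of non-strict linear inequalities with
rational coefficients. At stage $n$, the procedure decides by linear
programming whether the first $n$ items have a common solution for
$\eps=1/n$. If they do not, it halts and returns $n$.

(a) Suppose that it never halts. The product of the intervals $[0,d_Y(y,z)]$
is compact, so the solutions found accumulate on a function $D$ that
satisfies every condition with $\eps=0$. As $D\le d_Y$, it extends
continuously to $Y$, and the conditions persist. The associated metric space
is connected and $0$-hyperbolic, so it is an $\R$-tree on which $W$ acts.

By (iii) there is no fixed point. By (iv) every element of a peripheral
subgroup is elliptic. These subgroups are finitely generated, so they are
elliptic by Serre's lemma. By (v), any two elements that fix a common arc
generate an elementary subgroup. An arc stabiliser therefore lies in the
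maximal elementary subgroup containing any one of its non-trivial elements.
By Theorem \ref{thm;rips}, the pair is not rigid.

(b) Suppose that the infimum $\lambda$ exceeds $n\delta$, and choose a point
$x$ that each generator moves by at most $2\lambda$. Map $Y$ equivariantly to
the space, sending $1$ to $x$ and each edge to a geodesic at constant speed.
Pull back the metric and divide it by $2\lambda$. The result is at most $d_Y$
and satisfies (i)--(v) with $\eps=\delta/\lambda<1/n$; for (iv), use
\eqref{eq;lox}. So the procedure did not halt at stage $n$.

The last assertion follows from (a), from (b) with $\delta=0$, and from Lemma
\ref{lem;tame}.
\end{proof}

\begin{prop}\label{prop;list}
Given two non-elementary rigid pairs $(W,\calE)$ and $(W',\calE')$, one can
compute a finite list of couples of maps $\phi:S\to W'$, $\psi:S'\to W$ with
the following property. Every isomorphism of pairs, after composition with an
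inner automorphism, is given by $\phi$ and has inverse given by $\psi$, for
some $(\phi,\psi)$ in the list.
\end{prop}

\begin{proof}
Let $\phi$ be an isomorphism of pairs. It makes $W$ act on the cusped graph
$X'$ of $W'$, and this action is $K'$-tame for the constant $K'$ given by
Lemma \ref{lem;tame}. Proposition \ref{prop;test} provides a computable $L$,
independent of $\phi$, such that $\phi(S)$ moves some point by at most $L$.
This point is within $L+1$ of $W'o'$, since otherwise $W'$ would preserve a
horoball. After composing $\phi$ with an inner automorphism, $\phi(S)$ moves
$o'$ by at most $3L+2$. This leaves a computable finite set of possibilities
for $\phi|_S$.

In the same way $\phi^{-1}(x)=\psi_0(x)^g$, where $g\in W$ and
$\psi_0|_{S'}$ lies in a computable finite set. It remains to bound $g$. Find
$h_1,h_2\in W$ that generate a non-elementary subgroup. The elements
$gh_ig^{-1}=\psi_0\phi(h_i)$ lie in a computable finite set. Hence $h_1$ and
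$h_2$ move both $o$ and $g^{-1}o$ by a computably bounded amount, and
\eqref{eq;tame} bounds $d(o,g^{-1}o)$.
\end{proof}

The list may contain maps that do not extend to isomorphisms. This will do no
harm.

\subsection{JSJ decompositions}

We recall the description of the JSJ tree from \cite[\S3.3]{GL}. Let $G$ be
non-elementary, relatively hyperbolic and freely indecomposable. Its JSJ tree
is minimal and bipartite. The black stabilisers are maximal elementary
subgroups, and the edge stabilisers are non-trivial and finitely generated. A
white stabiliser is non-elementary, and is hyperbolic relative to its
incident edge groups together with the maximal parabolic subgroups of $G$
that it contains and that fix no edge. Finally, a white stabiliser either is
a surface group with cyclic incident edge groups, or is \emph{universally
elliptic}: it is elliptic in every splitting of $G$ over elementary subgroups
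relative to the peripheral subgroups.

Call a bipartite $G$-tree with finite quotient \emph{good} if the following
two conditions hold.
\begin{enumerate}[(J1)]
\item Every maximal parabolic subgroup is the stabiliser of a black vertex.
The other black vertices have infinite cyclic stabilisers and valence at
least two.
\item Edge stabilisers are non-trivial and finitely generated. Each white
stabiliser forms, with its incident edge groups, a non-elementary rigid
relatively hyperbolic pair.
\end{enumerate}

\begin{prop}\label{prop;jsj}
The mapping torus $G$ has exactly one good tree. It is the JSJ tree with some
black leaves added, and its quotient graph of groups can be computed, with
the white pairs given.
\end{prop}

\begin{proof}
\emph{Existence.} Let $G$ act minimally on a tree with elementary edge
stabilisers, other than a point. The fibre $F$ is normal and non-trivial,
hence non-elementary, so it does not act trivially. By normality it acts
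minimally, and as it is finitely generated the quotient is finite. Every edge
stabiliser therefore has elements of non-zero height. In particular $G$ is
freely indecomposable.

Suppose that a white group $W$ of the JSJ tree is a surface group with cyclic
incident edge groups. These meet $F$ trivially, so $F\cap W$ is a free factor
of $F$ and is finitely generated. But it is the kernel of a non-zero map from
a non-elementary surface group to $\Z$, which is never finitely generated. So
all white groups are universally elliptic.

For each maximal parabolic subgroup that fixes no black vertex, attach a
black leaf with that stabiliser to the white vertex that it fixes. Call the
result $T_0$. Its white pairs are rigid, because a splitting of one of them
would refine $T_0$ and contradict universal ellipticity. So $T_0$ is good.

\emph{Uniqueness.} Let $T$ be good. By malnormality in the white pairs, a
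non-trivial element fixes at most one edge at each white vertex, and so at
most one black vertex. If $W$ is a white group and $P$ is maximal parabolic,
then $W\cap P$ fixes an edge at the vertex of $W$. Thus a subgroup of $W$
that is elementary in $G$ is elementary in the pair. In particular $W$ is
non-elementary in $G$, and fixes only its own vertex.

The white groups of $T_0$ are elliptic in $T$. So are its black groups, each
of which is parabolic or virtually contained in a white group. Hence there is
an equivariant map $T_0\to T$. Its image is an invariant subtree, so it
contains all white vertices, and therefore every edge $e$ at a non-parabolic
black vertex. The cyclic stabiliser of such an $e$ then contains an edge
stabiliser of $T_0$, so it is elliptic in $T_0$. The other edge stabilisers
of $T$ are parabolic, so they too are elliptic in $T_0$. By rigidity, every
white group of $T$ is elliptic in $T_0$. It follows that $T$ and $T_0$ have
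the same white groups.

These determine the tree. Distinct vertices have distinct stabilisers. The
black groups are the maximal parabolic subgroups and the centralisers of the
non-trivial, non-parabolic elements that lie in two white groups. A white
vertex and a black vertex are adjacent exactly when their stabilisers
intersect non-trivially.

\emph{Computation.} Enumerate all data of the following kind:
\begin{itemize}
\item a finite connected bipartite graph with at least one white vertex, and
a maximal subtree;
\item for each black vertex, a group $G_b$ that is either $\Z$ or a
peripheral group of $G$, each of the latter being used once;
\item for each white vertex, a finite presentation
$\langle S_w\mid R_w\rangle$;
\item for each edge $e$ from $w$ to $b$, a set $S_e\subset S_w$ and a map
$\iota_e:S_e\to G_b$;
\item an isomorphism onto $G$ from the group presented by the vertex
presentations, the stable letters, and the relations $s^{t_e}=\iota_e(s)$,
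which acts on each peripheral group as a conjugation.
\end{itemize}
This is possible because $G$ and its peripheral groups are finitely
presented. Let $E_e$ be the subgroup of $G$ generated by $S_e$, and keep only
the data for which every $E_e$ is non-trivial. The black groups then embed in
$G$.

Define $G_w$ by adding to $\langle S_w\mid R_w\rangle$ all the relations of
the incident groups $E_e$. These relations hold in $G$. So $E_e$ embeds in
both $G_w$ and $G_b$, and $G$ is the fundamental group of the resulting graph
of groups. In particular $G_w$ embeds in $G$. We thus have a solution to its
word problem, and a finite presentation relative to its edge groups.

The valence condition in (J1) is read off from the data. If (J2) holds, we
can certify it: apply Lemma \ref{lem;delta}, find two elements that generate
a non-elementary subgroup, and apply Proposition \ref{prop;test} with $K=4c$.
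Run these tests on all data in parallel. Since $T_0$ occurs in the
enumeration, some test succeeds.
\end{proof}

\subsection{On black vertices: heights of conjugators}

Compute the good graphs of groups $\Gamma$ and $\Gamma'$ of $G$ and $G'$. A
\emph{candidate} consists of a graph isomorphism $\Gamma\to\Gamma'$ that
preserves colours and peripheral vertices, together with a couple
$(\phi_w,\psi_w)$ from the list of Proposition \ref{prop;list} for each white
vertex $w$. There are finitely many candidates.

A candidate is \emph{valid} if each couple extends to mutually inverse
height-preserving isomorphisms, with $\phi_w(E_e)$ conjugate to $E_{e'}$ in
$G_{w'}$ for every edge $e$ at $w$. It is \emph{realised} if it occurs in the
expression \eqref{eq;Phi} of a height-preserving isomorphism $G\to G'$.
Realised candidates are valid. By Propositions \ref{prop;jsj} and
\ref{prop;list}, the isomorphism sought in Theorem \ref{thm;main} exists if
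and only if some candidate is realised.

\begin{lem}\label{lem;invalid}
There is a procedure that halts exactly on the invalid candidates.
\end{lem}

\begin{proof}
Check on generators that $\phi_w$ and $\psi_w$ are mutually inverse and
preserve heights. Check by \S\ref{sec;pairs} that $\phi_w(S_e)$ is conjugate
into $E_{e'}$ and $\psi_w(S_{e'})$ into $E_e$. Then search for a relation
that $\phi_w$ or $\psi_w$ does not respect. If no failure ever appears, the
maps are inverse isomorphisms, and by malnormality the inclusions between
edge groups are equalities.
\end{proof}

For a valid candidate, find elements $g_e\in G_{w'}$ with
$\phi_w(E_e)^{g_e}=E_{e'}$. By malnormality the coset $g_eE_{e'}$ is unique.
Put
\[
 U_e=S_e^{t_e},\qquad V_e=\phi_w(S_e)^{g_et_{e'}},\qquad
 \kappa_e=\chi(g_e)+\chi(t_{e'})-\chi(t_e).
\]
For a black vertex $b$, a \emph{solution} consists of a height-preserving
isomorphism $\phi_b:G_b\to G_{b'}$ and elements $p_e\in G_{b'}$ such that
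$\phi_b(U_e)^{p_e}=V_e$ for all edges $e$ at $b$. Let $H_b$ be the set of
vectors $(\chi(p_e))_e$ given by solutions.

\begin{lem}\label{lem;black}
The set $H_b$ is empty or is a coset of a subgroup. Its reduction modulo any
$m\ge1$ can be computed.
\end{lem}

\begin{proof}
If $\phi_1,\phi_2,\phi_3$ give solutions with vectors $h_1,h_2,h_3$, then
$\phi_1\phi_2^{-1}\phi_3$ gives one with vector $h_1-h_2+h_3$. This proves
the first assertion.

If $G_b$ is cyclic and not peripheral, there are two maps $\phi_b$ to try,
and the $p_e$ are arbitrary. Suppose that $G_b$ is peripheral. By (3), we can
tell whether $b$ and $b'$ come from added leaves, that is, whether they have
a single edge whose group is the whole vertex group. If both do, any $p_e$
determines a solution, so $H_b=\chi(G_{b'})$. If just one does, $H_b$ is
empty.

Otherwise the $U_e$ and $V_e$ generate groups in $\calP'$. Compare
$\chi(G_b)$ with $\chi(G_{b'})$ and use (2), to decide whether there is a
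height-preserving isomorphism $G_b\to G_{b'}$. If there is, find one by
enumeration and use it to identify the two groups. Then apply (4) to each of
the finitely many vectors of residues modulo $m$.
\end{proof}

\subsection{The whole fibre, and completing the proofs}

Let $I$ be the set of edges of $\Gamma$, and put $H=\prod_bH_b\subset\Z^I$.
Let $B\le\Z^I$ be the group of coboundaries, that is, of the vectors
$e\mapsto n_w-n_b$ where $n$ is an integer function on the vertices.

\begin{lem}\label{lem;criterion}
A valid candidate is realised if and only if $\kappa\in H+B$.
\end{lem}

\begin{proof}
By \S\ref{sec;gog}, the isomorphisms $\Phi$ that extend the candidate and
preserve heights on the vertex groups are obtained by choosing a solution at
each black vertex. For such a $\Phi$, formula \eqref{eq;Phi} gives
\[
 \chi(\Phi(t_e))-\chi(t_e)=\kappa_e-\chi(p_e)+\chi(a_w)-\chi(a_b).
\]
If $\Phi$ preserves heights, the left side is zero, so $\kappa\in H+B$.
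Conversely, suppose that the solutions make $(\kappa_e-\chi(p_e))_e$ a
coboundary. Then the left side is a coboundary that vanishes on the maximal
subtree, so it is zero. Hence $\Phi$ preserves the height of every generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
We run two searches side by side. The first looks for the required
isomorphism by enumeration, and halts if there is one.

The second tries to discard every candidate. For each candidate it runs the
procedure of Lemma \ref{lem;invalid}, and discards the candidate if that
halts. In parallel it treats the candidate as valid, and uses Lemma
\ref{lem;black} to test whether $\kappa\in H+B+m\Z^I$ for $m=1,2,\dots$. It
discards the candidate if one of these tests fails.

A realised candidate is never discarded. An invalid one is always discarded,
whatever the parallel computation does. For a valid candidate that is not
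realised, $H+B$ is empty or is a coset that misses $\kappa$. Since finitely
generated abelian groups are residually finite, the test then fails for some
$m$. So the second search discards all candidates exactly when there is no
isomorphism of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;A}]
We may assume that $F\ne1$, and we ignore sub-mapping tori with trivial
fibre. By \cite{DK}, the mapping torus $G$ of an automorphism of $F$ is
hyperbolic relative to its maximal polynomial growth sub-mapping tori, whose
fibres are quasiconvex in $F$. We must show that this structure is invariant
under isomorphisms and can be computed.

We claim that $G$ has only one relatively hyperbolic structure whose
peripheral groups are non-cyclic and isomorphic to members of $\calP$.
Consider two such structures, and a peripheral subgroup $Q$ of the first. It
is undistorted, so it is hyperbolic relative to its infinite intersections
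with the maximal parabolic subgroups of the second \cite{Hr}. Now in any
relatively hyperbolic structure on the mapping torus of a torsion-free
hyperbolic group, polynomially growing elements are parabolic
(\cite[Proposition 1.3]{D17}, \cite[\S1.4]{DK}). The fibre of $Q$ is
therefore parabolic for the second structure. It is non-trivial and normal in
$Q$, so $Q$ is parabolic too. Symmetry and malnormality prove the claim.

The claim gives invariance. To compute the structure, run the algorithm of
\cite{DG13} on all finite families of finitely generated subgroups, until it
returns non-cyclic groups that are found, using (1), to be isomorphic to
members of $\calP$. Theorem \ref{thm;main} now applies.
\end{proof}

\section{The Whitehead problem without residues}

\subsection{Cases where residues are not needed}

\begin{proof}[Proof of Corollary \ref{cor;B}]
Hypothesis (4) was used only in the last case of Lemma \ref{lem;black}. Its
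case $m=1$ decides whether $H_b$ is empty. If $H_b$ is not empty, enumeration
finds one of its elements, and $H_b$ is the translate of the twist lattice by
that element. This proves (a).

In case (b), the group $G_b$ has a central element whose height generates
$\chi(G_b)$. The twist lattice is then $\chi(G_b)^k$, and (a) applies. In
case (c) we have $B=\Z^I$, so only the emptiness of $H$ matters.
\end{proof}

\subsection{Dehn twists are not enough}

This subsection is not used in the proofs above. It explains why we changed
the hypothesis.

\begin{example}\label{eg;gap}
Let $P=\langle a,b,t\mid a^t=a^{-1},\ b^t=b^{-1}\rangle$, with fibre
$\langle a,b\rangle$ and $\chi(t)=1$. Put $u=at^2$ and $v=bt^2$. The element
$t^2$ is central, and neither $a$ nor $b$ is conjugate to its inverse in the
fibre. So the centralisers of $u$ and $v$ contain only elements of even
height. However, the height-preserving automorphism $\theta$ that fixes $a$
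and $t$ and inverts $b$ satisfies
\[
 \theta(u)=u,\qquad \theta(v)=v^t.
\]

Let $W$ be the fundamental group of a closed hyperbolic $3$-manifold that
fibres over the circle with fibre $\Sigma$. Choose $x,y\in W$ of height $2$
that generate non-conjugate maximal cyclic subgroups, and put
\[
 G=\langle W,P,s\mid x=u,\ y^s=v\rangle,\qquad \chi(s)=0.
\]
The fibre of $G$ is $\pi_1\Sigma*F_5$, a residually finite torsion-free
hyperbolic group. The group $G$ is hyperbolic relative to $P$ \cite{D03}, and
$P$ is its maximal polynomial growth sub-mapping torus, by the argument in
the proof of Theorem \ref{thm;A}. Since $W$ does not split over a cyclic
group, the displayed splitting is good, and is the JSJ decomposition.

Now compare $G$ with itself, using the identity on $W$. Both the identity and
$\theta$ solve the Whitehead problem at $P$. The first extends to the
identity of $G$. The second extends to an automorphism $\Phi$ with
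$\Phi(s)=st$, which preserves heights on both vertex groups but changes the
height of $s$ by $1$. A Dehn twist changes the height of $s$ by an even
number, because the centralisers of the edge groups in $W$ and in $P$ contain
only elements of even height. So no product of Dehn twists makes $\Phi$ fibre
preserving.
\end{example}

The algorithm of \cite[\S\S2.5--2.6]{DT} may select $\theta$ here, and it
then rejects the identity of $W$, although this map extends. The step at
fault is \cite[Lemma 2.15]{DT}. It needs the selected isomorphism to agree
with a given one, in a Dehn filling, at every vertex, and this has only been
arranged at the white vertices.

Finally, changing the value of $\chi(s)$ changes the fibration of $G$, but
leaves the vertex groups, the edge groups and their heights as they were. The
Whitehead problems with $m=1$ are therefore the same for all these
fibrations, whereas the vector $\kappa$ of Lemma \ref{lem;criterion} is not.
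This is the difference that the residues detect.

\end{document}
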